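# Tropical matrices and groups: embeddings, divisors and identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shitov proved that every group of tropical $n\times n$ matrices embeds in $\mathbb R\wr S_n$. We extend this to all cancellative semigroups of tropical matrices, and we determine all cancellative quotients of tropical matrix semigroups. We then prove that a finitely generated group satisfies the identities of some full tropical matrix monoid if and only if it is virtually nilpotent. Our bounds also show that these monoids generate pairwise distinct semigroup varieties, settling a question left open by Aird.

## 1. Introduction

Let $\mathbb T=\mathbb R\cup\{-\infty\}$ with the operations $\max$ and $+$, and let $M_n$ be the multiplicative monoid of $n\times n$ matrices over $\mathbb T$. Its monomial matrices form the group $\mathbb R\wr S_n=\mathbb R^n\rtimes S_n$.

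A semigroup *divides* $M_n$ if it is a homomorphic image of a subsemigroup of $M_n$. Let $\mathbf V_n$ be the variety of semigroups satisfying all semigroup identities of $M_n$. Embedding in $M_n$, dividing $M_n$ and lying in $\mathbf V_n$ are successively weaker conditions.

### Previous results

Shitov [S1] proved that a group embeds in $M_n$ if and only if it embeds in $\mathbb R\wr S_n$. Such a group therefore has a torsion-free abelian subgroup of index at most $n!$, as Johnson and Kambites [JK] had conjectured. Izhakian, Johnson and Kambites [IJK] described the maximal subgroups for matrices with finite entries. Aird [A2] corrected their proof and classified the maximal subgroups and Schützenberger groups of $M_n$.

These results do not cover quotients or cancellative subsemigroups. For example, the powers of $\left(\begin{smallmatrix}0&0\\-\infty&1\end{smallmatrix}\right)$ have distinct row spaces, so they form a cancellative semigroup contained in no subgroup. For quotients, polynomial growth [dAP] and Gromov's theorem show that a finitely generated group dividing $M_n$ is virtually nilpotent.

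Izhakian and Merlet [IMe], building on [IMa, S2], proved that every $M_n$ satisfies a nontrivial identity. Aird [A1] proved $\mathbf V_n\ne\mathbf V_{n+1}$ when $n=3$ or $n+1$ is prime, and left the other cases open. Jiao and Yue [JY] recently separated all dimensions for max-plus matrix *semirings*, but their identities use addition.

### New results

**Theorem A.** *Let $C$ be a cancellative semigroup.*

1. *$C$ embeds in $M_n$ if and only if it embeds in $\mathbb R\wr S_n$.*
2. *$C$ divides $M_n$ if and only if it embeds in a quotient of a subgroup of $\mathbb R\wr S_n$.*

*In particular, every group dividing $M_n$ has an abelian normal subgroup of index dividing $n!$.*

Shitov's theorem is the case of part 1 in which $C$ is a group. For varieties the answer is different.

**Theorem B.**

1. *Every group $G\in\mathbf V_n$ has a normal subgroup $H$, nilpotent of class at most $2n$, such that $G/H$ satisfies all laws of $S_n$.*
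2. *For all $c,d\geq 1$ there is an $N$ such that $\mathbf V_N$ contains every group with a nilpotent normal subgroup of class at most $c$ and index at most $d$.*
3. *Every nilpotent group of class $2$ lies in $\mathbf V_3$. Every finitely generated group in $\mathbf V_2$ is virtually abelian.*

Thus the integer Heisenberg group satisfies every identity of $M_3$, although it divides no $M_n$. The last sentence of part 3 follows at once from [IMa] and shows that dimension $3$ is optimal here. We do not claim that the bound $2n$, or our value of $N$, is optimal.

**Corollary C.** *A finitely generated group lies in some $\mathbf V_n$ if and only if it is virtually nilpotent.*

**Corollary D.** *For every $n\ge1$, some identity of $M_n$ fails in $\mathbb Z\wr S_{n+1}$. Hence $\mathbf V_1\subsetneq\mathbf V_2\subsetneq\mathbf V_3\subsetneq\cdots$.*

## 2. Four lemmas on matrices

In Sections 2–4 we fix $n$ and put $e=n!$. In this section all square matrices have size $r$, where $1\le r\le n$. Matrices are ordered entrywise, and multiplication preserves the order. We write $\operatorname{diag}A$ for $A$ with its off-diagonal entries replaced by $-\infty$. The entry $(A^t)_{ij}$ is the greatest weight of a walk of length $t$ from $i$ to $j$ in the weighted digraph of $A$.

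The *factor rank* $\operatorname{rk}A$ is the least inner dimension of a factorization $A=PQ$. It is $0$ when all entries are $-\infty$. The rank of a product is at most the rank of each factor.

The *weight* of a permutation $\tau$ is $\sum_iA_{i\tau(i)}$, and $\operatorname{per}A$ is the greatest such weight. We call $A$ *nonsingular* if $\operatorname{per}A$ is finite and is attained by exactly one $\tau$. In that case $\mu(A)\le A$ denotes the monomial matrix that keeps only the entries $A_{i\tau(i)}$.

Lemmas 1–3 are known in essence; see [IMe] and the references there. We prove them in the forms we need.

**Lemma 1.** *If $AB$ is nonsingular, then so are $A$ and $B$, and $\mu(AB)=\mu(A)\mu(B)$.*

*Proof.* Let $\tau$ be optimal for $AB$, and choose $k(i)$ with $(AB)_{i\tau(i)}=A_{ik(i)}+B_{k(i)\tau(i)}$. If $k(i)=k(j)$ with $i\neq j$, exchanging $\tau(i)$ and $\tau(j)$ would not decrease the weight. So $k$ is a permutation, and $\operatorname{per}AB\le\operatorname{per}A+\operatorname{per}B$.

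If $\alpha,\beta$ are optimal for $A,B$, then $(AB)_{i,\beta\alpha(i)}\ge A_{i\alpha(i)}+B_{\alpha(i),\beta\alpha(i)}$ for all $i$. Summing shows that $\beta\alpha=\tau$ and that all these inequalities are equalities. Each of $\alpha,\beta$ determines the other, so both are unique. ∎

**Lemma 2.** *If $B=A^e$, then $B^{2n+s}=B^n(\operatorname{diag}B)^sB^n$ for all $s\ge1$.*

*Proof.* The inequality $\ge$ is clear. For the converse, take a walk of finite weight and length $(2n+s)e$ from $i$ to $j$ in the digraph of $A$. Among the elementary cycles meeting this walk, let $\Gamma$ have the greatest mean weight. Cut the walk into two pieces at a vertex of $\Gamma$.

If a piece has length at least $ne$, two of its vertices at times $0,e,\dots,ne$ coincide. Delete the closed subwalk between them, and insert copies of $\Gamma$ of the same total length at the cut. This is possible because the length of $\Gamma$ divides $e$. The weight does not decrease, because the deleted subwalk decomposes into elementary cycles meeting the original walk.

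Repeat until both pieces are shorter than $ne$. The resulting walk runs around $\Gamma$ from time $ne$ to time $(n+s)e$. It is therefore at the same vertex $h$ at times $ne,(n+1)e,\dots,(n+s)e$. Its weight is at most $(B^n)_{ih}+sB_{hh}+(B^n)_{hj}$. ∎

**Lemma 3.** *If $A$ is singular, then $\operatorname{rk}A^{3ne}<r$.*

*Proof.* By Lemma 1, $B=A^e$ is singular. By Lemma 2, $B^{3n}=B^n(\operatorname{diag}B)^nB^n$. This settles the case where some $B_{cc}=-\infty$.

Otherwise some nonidentity permutation has weight at least $\sum_iB_{ii}$. So one of its cycles $\theta$, of length $\ell\ge2$, has weight at least $\sum_{i\in\theta}B_{ii}$. This is at least $\ell B_{cc}$ for some $c\in\theta$.

Every finite entry of $B^{3n}$ is attained by a walk that stays at one vertex from time $n$ to time $2n$. If that vertex is $c$, replace the first $\ell$ of these loops by $\theta$. Thus every finite entry is attained by a walk that is not at $c$ at time $n+1$. The inner index $c$ can therefore be omitted from the product $B^{n+1}B^{2n-1}$. ∎

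The next lemma says that matrices with the same monomial part are interchangeable in a suitable context. Define the following words in $p,q$:
$$
Z=p^{ne}\,q\,p^{ne+e-1},\qquad W=Z^e,\qquad \alpha=W^np^{ne},\qquad \beta=p^{ne+e-1}Z^{e-1}W^n. \tag{1}
$$

**Lemma 4.** *Let $p,q\in M_r$ be such that $W$ is nonsingular. If $\mu(p)=\mu(q)$, then $\alpha p\beta=\alpha q\beta$.*

*Proof.* By Lemma 1 all factors of $W$ are nonsingular. Put $m=\mu(p)=\mu(q)$ and $X=p^e$. The matrices $\mu(X)=m^e$ and $\mu(W)=m^{(2n+1)e^2}$ are diagonal, so they equal $\operatorname{diag}X$ and $\operatorname{diag}W$.

Since $qp^{e-1}\ge m^e$, Lemma 2 gives
$$Z=X^n(qp^{e-1})X^n\ge X^n(\operatorname{diag}X)X^n=X^{2n+1}.$$
Hence $W'=X^{2n+1}Z^{e-1}$ satisfies $W'\le W$. Also $W'\ge m^{(2n+1)e^2}=\operatorname{diag}W$. Applying Lemma 2 to $W=Z^e$, we get
$$W^{2n+1}=W^n(\operatorname{diag}W)W^n\le W^nW'W^n\le W^{2n+1}.$$
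Finally, $W^nW'W^n=\alpha p\beta$ and $W^{2n+1}=\alpha q\beta$. ∎

## 3. Proof of Theorem A

The "if" statements follow from $\mathbb R\wr S_n\subset M_n$. For the converse we use Shitov's device of passing from $PQ$ to $QP$ [S1, S2].

We also use Ore's theorem [CP, §1.10]: a cancellative semigroup $C$ in which $aC\cap bC\ne\varnothing$ for all $a,b$ has a group of fractions $CC^{-1}$. This group is unique up to isomorphism, and every homomorphism from $C$ to a group extends to it.

Let $S\le M_n$ and let $f:S\to C$ be a surjective homomorphism. Choose $x\in S$ of least factor rank $r$. If $r=0$, then $C$ has a zero and is trivial. Otherwise write $x=PQ$ with inner dimension $r$, and put $\psi(s)=QsP\in M_r$ for $s\in S$. Then
$$\psi(s)\psi(t)=\psi(sxt),\qquad P\psi(s)Q=xsx.$$

Every $\psi(s)$ is nonsingular. Indeed, otherwise Lemma 3 would show that $(xs)^{3ne}x=P\psi(s)^{3ne}Q\in S$ has rank less than $r$. By Lemma 1, $R=\mu\psi(S)$ is a subsemigroup of $\mathbb R\wr S_r\le\mathbb R\wr S_n$.

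Suppose $\mu\psi(s)=\mu\psi(t)$. Lemma 4 gives $a,b\in S$ with $\psi(a)\psi(s)\psi(b)=\psi(a)\psi(t)\psi(b)$. Multiplying by $P$ and $Q$ gives $xax\,s\,xbx=xax\,t\,xbx$, so $f(s)=f(t)$ by cancellation. Therefore
$$\theta:R\to C,\qquad \theta(\mu\psi(s))=f(xs)$$
is a well-defined homomorphism. Its image is $cC$, where $c=f(x)$. If $f$ is injective, then so is $\theta$, again by cancellation.

The identity $a^eb^e=b^ea^e$ holds in $R$. Hence $\Gamma=RR^{-1}$ is a subgroup of $\mathbb R\wr S_n$ and is the group of fractions of $R$. The same identity holds in $cC$. Cancelling the initial $c$ in $(ca)^e(cb)^e=(cb)^e(ca)^e$ shows that $aC\cap bC\neq\varnothing$ for all $a,b\in C$. So $C$ has a group of fractions $G$, and $\theta$ extends to $\bar\theta:\Gamma\to G$.

The image of $\bar\theta$ contains $c^2$ and $c^3$, hence $c$, hence $c^{-1}(cC)=C$. Thus $G$ is a quotient of $\Gamma$, which proves part 2. If $\theta$ is injective, then $\bar\theta(ab^{-1})=1$ implies $a=b$, so $G\cong\Gamma$. This proves part 1.

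The image in $G$ of the diagonal subgroup of $\Gamma$ is abelian and normal, and its index divides $n!$. When $C$ is a group we have $G=C$, which gives the last assertion. ∎

## 4. Proof of Theorem B(1) and Corollary D

Let $G\in\mathbf V_n$ be a group. Take an alphabet $X$ in bijection with $G$, and let $\pi:X^*\to G$ be evaluation. We write $[g,h]=ghg^{-1}h^{-1}$.

**The subgroup $H$.** Call a nonempty word *neutral* if every homomorphism $X^*\to S_n$ sends it to $1$. Let $H$ be the set of $\pi$-values of neutral words. It contains all $e$-th powers and is closed under products.

Let $c$ be neutral. If the letter $a$ represents $\pi(c)^{-1}$, then $a(ca)^{e-1}$ is neutral and also represents $\pi(c)^{-1}$. If the letters $a,a'$ represent $g,g^{-1}$, then $aca'(aa')^{e-1}$ is neutral and represents $g\pi(c)g^{-1}$. So $H$ is a normal subgroup, and the exponent of $G/H$ divides $e$. Replacing each $a^{-1}$ by $a^{2e-1}$ turns any law of $S_n$ into a neutral word. Hence $G/H$ satisfies all laws of $S_n$.

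**A filtration by rank.** For $1\le r\le n+1$, write $u\sim_rv$ if there is a nonempty word $x$, called a *witness*, such that
$$\varphi(u)=\varphi(v)\quad\text{for every monoid homomorphism }\varphi:X^*\to M_n\text{ with }\operatorname{rk}\varphi(x)\ge r.$$
Any word containing a witness as a factor is again a witness. It follows that $\sim_r$ is a congruence. Put
$$N_r=\{\pi(u): u\sim_r v\text{ for some }v\text{ with }\pi(v)=1\}.$$

Multiplying on the right by a letter representing $\pi(v)^{-1}$ shows that $u\sim_rv$ always implies $\pi(u)\pi(v)^{-1}\in N_r$. By symmetry of $\sim_r$, the set $N_r$ is closed under inverses. It is also closed under products and conjugation, so it is a normal subgroup.

The relation $\sim_{n+1}$ is universal, so $N_{n+1}=G$. If $u\sim_1v$ with witness $x$, then $xu=xv$ is an identity of $M_n$, and hence of $G$. So $N_1=1$.

**Claim.** $[[N_{r+1},H],H]\le N_r$ for $1\le r\le n$.

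The claim implies that the term $\gamma_{2n+1}(H)$ of the lower central series lies in $N_1=1$. This is Theorem B(1).

*Proof of the claim.* It suffices to show that $[g,h]$ commutes with $h'$ modulo $N_r$, for all $g\in N_{r+1}$ and $h,h'\in H$.

Choose $u\sim_{r+1}v$ and $u'\sim_{r+1}v'$ with $\pi(u)=g$, $\pi(u')=g^{-1}$ and $\pi(v)=\pi(v')=1$. Choose a common witness $x$. After appending a letter we may assume $\pi(x)=1$. After prefixing $x$ we may assume $u,v,u',v'\in xX^*$.

Take neutral words representing $h,h^{-1},h'$, and replace each letter $a$ in them by $xa$. Call the results $c,c',d$. Their $\pi$-values are still $h,h^{-1},h'$. Put
$$U=ucu'(uu')^{e-1}c',\qquad V=vcv'(vv')^{e-1}c',\qquad p=UdV,\qquad q=VdU.$$
Then $\pi(p)=[g,h]h'$ and $\pi(q)=h'[g,h]$. Form $W,\alpha,\beta$ from $p,q$ by (1). It is enough to show that
$$\alpha p\beta x\sim_r\alpha q\beta x,\quad\text{with witness }W^{3ne}x.$$

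Suppose $\operatorname{rk}\varphi(W^{3ne}x)\ge r$. Then $\operatorname{rk}\varphi(x)\ge r$. If $\operatorname{rk}\varphi(x)>r$, then $\varphi(U)=\varphi(V)$, so $\varphi(p)=\varphi(q)$ and we are done.

Otherwise write $\varphi(x)=PQ$ with inner dimension $r$. The map
$$\psi:xX^*\to M_r,\qquad\psi(xs)=Q\varphi(s)P$$
is a homomorphism, and $\varphi(wx)=P\psi(w)Q$ for $w\in xX^*$. Thus $\psi(W)^{3ne}$ has rank $r$, and $\psi(W)$ is nonsingular by Lemma 3.

By Lemma 1, $\mu\psi$ is defined and multiplicative on all the factors from which $W$ was built. By neutrality, $\mu\psi(c)$, $\mu\psi(c')$ and $\mu\psi(d)$ are diagonal. The permutations underlying $\mu\psi(U)$ and $\mu\psi(V)$ are therefore $e$-th powers, so these two matrices are also diagonal. Diagonal matrices commute, so $\mu\psi(p)=\mu\psi(q)$.

Lemma 4 now gives $\psi(\alpha p\beta)=\psi(\alpha q\beta)$. Multiplying by $P$ and $Q$ finishes the proof. ∎

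*Proof of Corollary D.* Suppose $G=\mathbb Z\wr S_{n+1}\in\mathbf V_n$, and take $H$ as above. For $h\in H$ and $z\in\mathbb Z^{n+1}$ we have $[h,z]\in H$, so repeated commutation with $h$ kills $z$. The permutation matrix of $h$ is thus unipotent over $\mathbb Z$. Having finite order, it is the identity. Hence $H\le\mathbb Z^{n+1}$, and $S_{n+1}$ satisfies all laws of $S_n$.

For $n\le3$ this is false, because $S_1,\dots,S_4$ have exponents $1,2,6,12$. Let $n\ge4$. A finite group satisfying the laws of $S_n$ is a section of a finite direct power of $S_n$. A simple section of a finite direct product is a section of one factor. So the simple group $A_{n+1}$ would be a section of $S_n$, although $|A_{n+1}|>n!$.

Both $M_n$ and $G$ embed in $M_{n+1}$, so $\mathbf V_n\subsetneq\mathbf V_{n+1}$. ∎

## 5. A decomposition of sequences

To put nilpotent groups into $\mathbf V_n$, we use subword counts. Let $\binom{w}{x}$ be the number of occurrences of $x$ as a scattered subword of $w$. Words $u,v$ are *$c$-binomially equivalent* if $\binom ux=\binom vx$ whenever $|x|\le c$.

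These numbers are the coefficients of the Magnus expansion $a\mapsto1+X_a$. By Magnus's theorem [MKS, Ch. 5], two elements of a free group $F$ agree modulo $\gamma_{c+1}(F)$ exactly when their expansions agree up to degree $c$. Consequently:

> **(M)** If $u,v$ are $c$-binomially equivalent, then $u=v$ holds in every nilpotent group of class at most $c$.

We will recover subword counts from tropical matrices of bounded size by means of total variation denoising [ROF]. Its piecewise linear dependence on the parameter [FHHT] and the description of its level sets [Ch] are known. We derive the facts we need.

Let $f\in\mathbb R^\ell$ and $T\ge0$, and write $\Delta y_t=y_{t+1}-y_t$. Let $y=y^T$ be the unique minimizer of
$$\tfrac12\sum_t(y_t-f_t)^2+T\sum_t|\Delta y_t|.$$
By the subgradient criterion, $y$ is characterized by the existence of $z_0,\dots,z_\ell$ with
$$
z_0=z_\ell=0,\qquad y_t=f_t+z_t-z_{t-1},\qquad |z_t|\le T,\qquad z_t\Delta y_t=T|\Delta y_t|. \tag{2}
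$$
Here the second condition is for $1\le t\le\ell$ and the last two are for $1\le t<\ell$.

A *block* is a maximal interval $B$ of positions on which $y$ is constant. Let $\varepsilon_B^-$ and $\varepsilon_B^+$ be the signs of $\Delta y$ on entering and on leaving $B$. They are taken to be $0$ at the ends of the sequence. Summing (2) over $B$ gives, for $t\in B$,
$$
y_t=\frac1{|B|}\sum_{j\in B}f_j+T\,d^T_t,\qquad\text{where }\ d_t^T=\frac{\varepsilon_B^+-\varepsilon_B^-}{|B|}. \tag{3}
$$

**Lemma 5.** *Given finitely many sequences $f$, there are a finite set $\mathcal T$ of positive irrationals and reals $c_T$ such that each of these sequences satisfies*
$$f_t=\bar f-\sum_{T\in\mathcal T}c_T\,d_t^T\quad\text{for all }t,$$
*where $\bar f$ is its mean.*

*Proof.* We have $y^0=f$. By (2), $y^T$ is the constant $\bar f$ once $T\ge T_0$, for some $T_0$ common to all the sequences. Conditions (2) are closed in $(T,y,z)$ and bound $y,z$ when $T$ is bounded. By uniqueness, $y^T$ is therefore continuous in $T$.

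For a fixed sign pattern of $\Delta y$, the solutions $(T,y,z)$ of (2) form a convex set. Each pattern thus occurs on an interval of values of $T$. Cut $[0,T_0]$ into finitely many intervals so that the patterns of all the sequences are constant in the interior of each. Choose an irrational $T$ in the interior of each interval, and let $c_T$ be the length of that interval. By (3), $y$ changes by $c_Td^T$ across it. Sum these changes. ∎

For $s\in\mathbb R$ and $\sigma\in[0,1]^\ell$ put
$$\Psi_s(\sigma)=\sum_t\sigma_t(f_t-s)-T\sum_t|\Delta\sigma_t|.$$

**Lemma 6.** *A sequence $\sigma$ maximizes $\Psi_s$ if and only if*

- *$\sigma_t=1$ where $y_t>s$, and $\sigma_t=0$ where $y_t<s$;*
- *$z_t=T\operatorname{sgn}\Delta\sigma_t$ wherever $\Delta\sigma_t\ne0$.*

*The indicator sequence $\mathbf 1[y_t>s]$ is always a maximizer.*

*Proof.* By (2) and summation by parts,
$$\Psi_s(\sigma)=\sum_t\sigma_t(y_t-s)-\sum_t\bigl(T|\Delta\sigma_t|-z_t\Delta\sigma_t\bigr)\le\sum_t\max(y_t-s,0).$$
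Equality holds exactly under the stated conditions. The indicator sequence satisfies them by (2). ∎

We now express this through matrices. An *automaton* over a finite alphabet $A$ consists of a finite state set $Q$, initial and final weights $\lambda,\rho\in\mathbb T^Q$, and matrices $\varphi(a)\in\mathbb T^{Q\times Q}$ for $a\in A$. A *run* $q_0,\dots,q_\ell$ on $w=w_1\cdots w_\ell$ has weight
$$\lambda(q_0)+\sum_t\varphi(w_t)_{q_{t-1}q_t}+\rho(q_\ell).$$
The optimal weight is the tropical product $\lambda\varphi(w)\rho$. Hence the two sides of an identity of $M_m$ have the same optimal weight in every automaton with at most $m$ states.

Given $f:A\to\mathbb R$, $T>0$, $s\in\mathbb R$ and a finite set $Q\subset[0,1]$, consider the automaton
$$
\lambda=\rho=0,\qquad\varphi(a)_{\sigma\sigma'}=\sigma'\,(f(a)-s)-T|\sigma'-\sigma|. \tag{4}
$$
Its optimal runs have $\sigma_0=\sigma_1$ and maximize $\Psi_s$ over $Q^\ell$, for the sequence $f_t=f(w_t)$.

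## 6. Proof of Theorem B(3)

By [IMa, Theorem 3.9], $M_2$ satisfies $w\,a^2b^2\,w=w\,b^2a^2\,w$, where $w=a^2b^4a^2$. So in a group in $\mathbf V_2$ the squares generate an abelian subgroup. This subgroup has finite index if the group is finitely generated.

Now let $u=v$ be an identity of $M_3$. By (M), it suffices to show that $u,v$ are $2$-binomially equivalent. Matrices of size $1$ show that their letter counts agree. Substituting the identity matrix for the other letters, we may assume that the alphabet is $\{a,b\}$, and we must show $\binom u{ab}=\binom v{ab}$.

Put $f(a)=0$, $f(b)=1$ and $f_t=f(w_t)$. Then
$$\sum_t t f_t=\binom w{ab}+\tfrac12|w|_b(|w|_b+1).$$
By Lemma 5, it suffices to prove that $\sum_t t\,d_t^T$ is the same for $w=u$ and $w=v$, for each irrational $T>0$. The midpoints of adjacent blocks $B,B'$ differ by $(|B|+|B'|)/2$. Collecting terms at each jump therefore gives
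$$
\sum_t t\,d_t^T=\sum_B(\varepsilon_B^+-\varepsilon_B^-)\operatorname{mid}(B)=-\frac12\sum_B|B|\,(\varepsilon_B^-+\varepsilon_B^+). \tag{5}
$$

Let $U_s(w)$ be the total length of the blocks with value $s$ and $\varepsilon^-,\varepsilon^+\ge0$. Define $D_s(w)$ in the same way with $\varepsilon^-,\varepsilon^+\le0$. We show that $U_s(u)=U_s(v)$.

Take the automaton (4) with $Q=\{0,\frac12,1\}$, and give the transitions $1\to\frac12$ and $\frac12\to0$ weight $-\infty$. The state $\frac12$ can now be entered and left only by an ascent. The sequence $\mathbf 1[y_t>s]$ is still allowed, so the optimal runs are exactly the allowed maximizers in Lemma 6.

In an optimal run, a maximal interval of positions in state $\frac12$ lies within one block $B=(t^-,t^+]$ of value $s$. For an integer $t=t^-+\theta|B|$ with $0\le\theta\le1$, equations (2) and (3) give
$$z_t\in\mathbb Q+T\bigl((1-\theta)\varepsilon_B^-+\theta\varepsilon_B^+\bigr).$$
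An ascent at $t$ requires $z_t=T$. As $T$ is irrational, this forces $(1-\theta)\varepsilon_B^-+\theta\varepsilon_B^+=1$.

If the interval starts at the beginning of the word, then $\varepsilon_B^-=0$. Otherwise it is entered by an ascent with $\theta<1$, and then $\varepsilon_B^-=1$. In the same way $\varepsilon_B^+\ge0$. So an optimal run spends at most $U_s(w)$ positions in state $\frac12$. This number is attained by taking $\sigma_t=\frac12$ on all blocks counted by $U_s(w)$, and $\sigma_t=\mathbf 1[y_t>s]$ elsewhere.

Now add a small $\delta>0$ to the weight of every transition ending in $\frac12$. The optimal weight on $w\in\{u,v\}$ increases by exactly $\delta U_s(w)$. Both automata have three states, so $U_s(u)=U_s(v)$. Symmetrically, $D_s(u)=D_s(v)$.

Finally, $U_s-D_s$ is the sum of $|B|\operatorname{sgn}(\varepsilon_B^-+\varepsilon_B^+)$ over the blocks of value $s$. By (3), the value of a block is rational exactly when $\varepsilon_B^-=\varepsilon_B^+$. So a nonzero $|\varepsilon_B^-+\varepsilon_B^+|$ equals $2$ for rational values and $1$ for irrational values. Thus (5) equals
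$$-\sum_{s\in\mathbb Q}(U_s-D_s)-\frac12\sum_{s\notin\mathbb Q}(U_s-D_s),$$
which is the same for $u$ and $v$. ∎

## 7. Nilpotent groups of arbitrary class

Fix a finite alphabet $A$ and an integer $L$. Let $A^{\le L}$ be the set of nonempty words of length at most $L$. The weights of our automata may depend on $A$ and $L$, but the bounds on their numbers of states will not.

A *labelling* $g$ assigns to each $w\in A^{\le L}$ a word $g(w)=g_1(w)\cdots g_{|w|}(w)$ of the same length. It has *cost at most $m$* if there is an automaton with at most $m$ states, with an output symbol attached to each transition $(q,a,q')$, such that for every $w\in A^{\le L}$ the optimal weight is finite and every optimal run outputs $g(w)$.

Let $E_m=E_m(A,L)$ be the real vector space spanned by the functions $w\mapsto\sum_tg_t(w)$, where $g$ is a real-valued labelling of cost at most $m$. In particular, taking linear combinations, however long, does not increase $m$.

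**Lemma 7.**

**(a)** *If $u,v\in A^{\le L}$ and $u=v$ is an identity of $M_m$, then $F(u)=F(v)$ for all $F\in E_m$.*

**(b)** *The composition of labellings of costs $m,m'$ has cost at most $mm'$. So does their positionwise pairing. In particular, if $g$ has cost $m$ and values in $A'$, and $F\in E_{m'}(A',L)$, then $F\circ g\in E_{mm'}(A,L)$.*

**(c)** *Suppose $\chi(w)$ depends only on $|w|$, or only on the mean of the sequence $f(w_t)$ for a fixed $f:A\to\mathbb R$. Then $\chi E_m\subset E_{2m}$.*

**(d)** *Declare some letters of $A$ marked, and call the maximal intervals of marked letters in a word its marked intervals. If $g$ is a real labelling of cost $m$, then the labelling $\hat g$ that applies $g$ separately to each marked interval, and is $0$ elsewhere, has cost at most $m+1$.*

*Proof.* Only finitely many words and runs are involved, so a small enough $\delta>0$ works for all of them at once below.

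(a) Add $\delta$ times the output to each transition weight. The optimal weight on $w$ changes by $\delta\sum_tg_t(w)$. The optimal weights on $u$ and $v$ agree both before and after this change.

(b) Use the product of the state sets. For a pairing, add the weights. For a composition, let the second automaton read the output of the first, and add $\delta$ times its weights. An optimal run must then be optimal for the first automaton on $w$, and for the second on $g(w)$.

(c) The function $\chi$ is a linear combination of indicators $\mathbf 1[c+\sum_th(w_t)>0]$ in which $c+\sum_th(w_t)$ never vanishes on $A^{\le L}$. Take two states with no transitions between them, whose runs have weights $0$ and $c+\sum_th(w_t)$. This automaton labels every position with the indicator. Pair this labelling with $g$ and multiply the outputs.

(d) Add a state $*$, make it the only initial state, and give it initial and final weight $0$. On an unmarked letter allow $*\to*$ with weight $0$ and $q\to*$ with weight $\rho(q)$, both with output $0$. On a marked letter $a$ keep the old transitions. Also allow $*\to q'$ with weight $\max_q(\lambda(q)+\varphi(a)_{qq'})$ and the output of a maximizing transition. Optimal runs are then optimal on each marked interval separately. ∎

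The input letter can always be included in the output at no extra cost.

**Lemma 8.** *Fix $f:A\to\mathbb R$, $T>0$, $s\in\mathbb R$ and $\varepsilon^-,\varepsilon^+\in\{-1,0,1\}$. The labelling that marks the blocks with value $s$ and signs $\varepsilon^-,\varepsilon^+$ has cost at most $36$.*

*Proof.* Choose $s_1<s<s_2$ such that no $y_t$, for any word in $A^{\le L}$, lies in $[s_1,s_2]\setminus\{s\}$. By Lemma 6 and (4) with $Q=\{0,1\}$, each labelling $\mathbf 1[y_t>s_i]$ has cost at most $2$. So $\operatorname{sgn}(y_t-s)$ has cost at most $4$.

On a word over $\{-1,0,1\}$, a deterministic three-state automaton labels each position with the nearest nonzero symbol to its left, or $0$ if there is none. The reversed automaton does the same on the right. On a block $B$ of value $s$ these two labels are $-\varepsilon_B^-$ and $\varepsilon_B^+$. Lemma 7(b) gives total cost at most $4\cdot3\cdot3$. ∎

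For $f_1,\dots,f_k:A\to\mathbb R$, define the *iterated sum of degree $k$*
$$I(f_1,\dots,f_k;w)=\sum_{t_1<\dots<t_k}f_1(w_{t_1})\cdots f_k(w_{t_k}).$$
The iterated sum of degree $0$ is $1$, also on the empty word. Subword counts are iterated sums of indicator functions.

**Proposition 9.** *There are integers $m_1\le m_2\le\cdots$ such that, for all $A$ and $L$, every iterated sum of degree $k\ge1$ lies in $E_{m_k}(A,L)$.*

*Proof.* Take $m_1=1$. Let $k\ge2$ and assume the result in smaller degrees. For an interval $B$, write $w_{<B}$, $w_B$ and $w_{>B}$ for the parts of $w$ before, in and after $B$.

**Step 1: inserting a function of an interval.** *Let $p+q\le k-2$, let $h_i,h'_j:A\to\mathbb R$, and let $H\in E_m$. For any choice of marked letters, the function*
$$
\sum_{B\text{ marked}}I(h_1,\dots,h_p;w_{<B})\;H(w_B)\;I(h'_1,\dots,h'_q;w_{>B}) \tag{6}
$$
*lies in $E_{m'}$, where $m'$ depends only on $k$ and $m$.*

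We use induction on $p+q$. By linearity, assume $H=\sum_tg_t$ with $g$ of cost at most $m$. Consider
$$\sum_{t_1<\dots<t_p<t<t'_1<\dots<t'_q}\ \prod_ih_i(w_{t_i})\cdot\hat g_t(w)\cdot\prod_jh'_j(w_{t'_j}).$$
This is an iterated sum of degree $p+q+1<k$ of the labelled word $(w_t,\hat g_t(w))_t$. By Lemma 7(b,d) it lies in $E_{(m+1)m_{k-1}}$.

Sort its terms by the marked interval $B$ containing $t$, and by which other indices lie in $B$. The terms with no other index in $B$ give (6). Every other choice gives a sum of the form (6) with smaller $p+q$. In that sum, $H(x)$ is replaced by an iterated sum of degree less than $k$ of the labelled word $(x_t,g_t(x))_t$, which lies in $E_{m\,m_{k-1}}$. Subtracting these sums completes Step 1.

**Step 2: reducing the number of nonconstant functions.** Call a function *controlled* if it lies in $E_m$ for a bound $m$ depending only on $k$. We show that $I(f_1,\dots,f_k;\cdot)$ is controlled, by induction on the number of nonconstant $f_i$. This induction has at most $k$ steps, so the resulting bound depends only on $k$.

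If all $f_i$ are constant, the sum has the form $\chi(|w|)\,|w|$ and lies in $E_2$ by Lemma 7(c).

Otherwise fix a nonconstant $f_i$, and apply Lemma 5 to all the sequences $(f_i(w_t))_t$ with $w\in A^{\le L}$. This gives
$$I(f_1,\dots,f_k;w)=\bar f_i(w)\,I(f_1,\dots,f_{i-1},1,f_{i+1},\dots,f_k;w)-\sum_{T\in\mathcal T}c_TJ_T(w).$$
Here $J_T$ is the original sum with $f_i(w_{t_i})$ replaced by $d^T_{t_i}$. The first term is controlled by the inductive hypothesis and Lemma 7(c). It remains to show that each $J_T$ is controlled.

For a block $B$ of $y^T$ and indices $a\le i\le b$, put
$$P_a=I(f_1,\dots,f_{a-1};w_{<B}),\qquad R_b=I(f_{b+1},\dots,f_k;w_{>B}).$$
Sort the terms of $J_T$ by the block containing $t_i$, and by the indices $t_a,\dots,t_b$ lying in that block. This gives
$$
J_T=\sum_B\sum_{a\le i\le b}(\varepsilon_B^+-\varepsilon_B^-)\,P_a\,\frac{I(f_a,\dots,f_{i-1},1,f_{i+1},\dots,f_b;w_B)}{|B|}\,R_b. \tag{7}
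$$

The terms with $a=b=i$ equal $(\varepsilon_B^+-\varepsilon_B^-)P_iR_i$. We remove them by telescoping. Put
$$\Phi(t)=I(f_1,\dots,f_{i-1};w_1\cdots w_t)\;I(f_{i+1},\dots,f_k;w_{t+1}\cdots w_{|w|}).$$
Write $B=(t^-,t^+]$. Then $\sum_B\bigl(\varepsilon_B^+\Phi(t^+)-\varepsilon_B^-\Phi(t^-)\bigr)=0$, because adjacent blocks share a sign and the two outer signs vanish. Expanded, this says
$$
0=\sum_B\Bigl(\varepsilon_B^+\sum_{a\le i}P_a\,I(f_a,\dots,f_{i-1};w_B)\,R_i-\varepsilon_B^-\sum_{b\ge i}P_i\,I(f_{i+1},\dots,f_b;w_B)\,R_b\Bigr). \tag{8}
$$
Subtracting (8) from (7) cancels the terms with $a=b=i$ and leaves
$$J_T=\sum_{\substack{a\le i\le b\\a<b}}\ \sum_BP_a\;H_{a,b}^{\varepsilon_B^-,\varepsilon_B^+}(w_B)\;R_b.$$

Each $H_{a,b}^{\varepsilon^-,\varepsilon^+}(x)$ is a fixed linear combination of iterated sums of degrees between $1$ and $k-1$ and of
$$I(f_a,\dots,f_{i-1},1,f_{i+1},\dots,f_b;x)/|x|.$$
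This numerator either has degree less than $k$, or has degree $k$ and fewer nonconstant functions. So $H_{a,b}^{\varepsilon^-,\varepsilon^+}$ is controlled, by the two inductive hypotheses and Lemma 7(c).

Finally, group the blocks by their value $s$ and their signs $\varepsilon^-,\varepsilon^+$. Only finitely many triples occur on $A^{\le L}$. For each triple, Lemma 8 marks the corresponding blocks at cost at most $36$. Distinct blocks of equal value are not adjacent, so these blocks are exactly the marked intervals of the labelled word over $A\times\{0,1\}$.

For fixed $a<b$, their contribution has the form (6) on that word, with $p+q=(a-1)+(k-b)\le k-2$. It is controlled by Step 1 and Lemma 7(b). Hence $J_T$ is controlled. ∎

By Lemma 7(a), the two sides of any identity of $M_{m_k}$ are therefore $k$-binomially equivalent.

*Proof of Theorem B(2).* Let $H\trianglelefteq G$ be nilpotent of class at most $c$ and of index at most $d$. Put $N=d\,m_c$. Let $u=v$ be an identity of $M_N$ with $u,v\in A^{\le L}$, and let $\pi:A^*\to G$ be a homomorphism.

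Choose coset representatives $r(q)$ for $q\in G/H$, with $r(H)=1$. For a word $w$ put
$$q_t=H\pi(w_1\cdots w_t),\qquad g_t(w)=r(q_{t-1})\,\pi(w_t)\,r(q_t)^{-1}\in H.$$
Then $\pi(w)=g_1(w)\cdots g_{|w|}(w)\,r(q_{|w|})$.

The labelling $g$ takes finitely many values and is computed by a deterministic automaton with at most $d$ states. By Proposition 9 and Lemma 7(a,b), the words $g(u)$ and $g(v)$ are $c$-binomially equivalent. By (M) they have the same product in $H$. The final cosets also agree, because $G/H$ embeds in $M_d$. Hence $\pi(u)=\pi(v)$. ∎

*Proof of Corollary C.* A virtually nilpotent group has a nilpotent normal subgroup of finite index, so Theorem B(2) applies. Conversely, a finitely generated group satisfying all laws of the finite group $S_n$ is finite. So in Theorem B(1) the subgroup $H$ has finite index. ∎

## References

- [A1] T. Aird, *Identities of tropical matrices and plactic monoids*, arXiv:2103.01704.
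- [A2] T. Aird, *The Schützenberger groups and maximal subgroups of tropical matrices*, arXiv:2501.09501.
- [Ch] A. Chambolle, *Total variation minimization and a class of binary MRF models*, EMMCVPR 2005, LNCS 3757.
- [CP] A. H. Clifford, G. B. Preston, *The Algebraic Theory of Semigroups*, Vol. I, AMS, 1961.
- [dAP] F. d'Alessandro, E. Pasku, *A combinatorial property for semigroups of matrices*, Semigroup Forum 67 (2003).
- [FHHT] J. Friedman, T. Hastie, H. Höfling, R. Tibshirani, *Pathwise coordinate optimization*, Ann. Appl. Stat. 1 (2007).
- [IJK] Z. Izhakian, M. Johnson, M. Kambites, *Tropical matrix groups*, arXiv:1203.2449.
- [IMa] Z. Izhakian, S. Margolis, *Semigroup identities in the monoid of two-by-two tropical matrices*, Semigroup Forum 80 (2010), 191–218.
- [IMe] Z. Izhakian, G. Merlet, *Semigroup identities of tropical matrices through matrix ranks*, arXiv:1806.11028.
- [JK] M. Johnson, M. Kambites, *Multiplicative structure of 2×2 tropical matrices*, Linear Algebra Appl. 435 (2011), 1612–1625.
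- [JY] J. Jiao, M. Yue, *The finite basis problem and subvariety intervals for max-plus matrix semirings*, arXiv:2610.20257.
- [MKS] W. Magnus, A. Karrass, D. Solitar, *Combinatorial Group Theory*, Interscience, 1966.
- [ROF] L. Rudin, S. Osher, E. Fatemi, *Nonlinear total variation based noise removal algorithms*, Physica D 60 (1992).
- [S1] Y. Shitov, *Tropical matrices and group representations*, arXiv:1203.1522.
- [S2] Y. Shitov, *A semigroup identity for tropical 3×3 matrices*, Ars Math. Contemp. 14 (2018).
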